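\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\title{Addition Formulae of KP, mKP and BKP Hierarchies\\ on Submanifolds of Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The KP, mKP and BKP hierarchies are known to be equivalent to their simplest addition formulae, imposed at all values of the times. We show that the three term equation of the KP hierarchy implies the whole hierarchy as soon as it holds on one submanifold of codimension at most four. No algebraic submanifold of higher codimension has this property. In particular the KP hierarchy is equivalent to a three term equation without free parameters. For the mKP and BKP hierarchies the corresponding bound is three, and we prove that it is attained.
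\end{abstract}

\section{Introduction}

The aim of this paper is to find how small a set of times suffices for the simplest addition formula of an integrable hierarchy to determine that hierarchy. We treat the KP, the modified KP (mKP) and the BKP hierarchies.

Put $[\alpha]=(\alpha,\alpha^2/2,\alpha^3/3,\dots)$ and $\xi(x,\lambda)=\sum_n x_n\lambda^n$. The KP hierarchy \cite{JM} is the system of equations for $\tau(x)$, $x=(x_1,x_2,\dots)$, generated by
\begin{equation}\label{KP}
\oint e^{\xi(x'-x,\lambda)}\tau(x'-[\lambda^{-1}])\,\tau(x+[\lambda^{-1}])\,\frac{d\lambda}{2\pi i}=0 .
\end{equation}
Its solutions obey the addition formulae of Sato and Sato \cite{SS}. With $\alpha_{ij}=\alpha_i-\alpha_j$, the simplest one reads
\begin{multline}\label{three}
\alpha_{12}\alpha_{34}\,\tau(x+[\alpha_1]+[\alpha_2])\,\tau(x+[\alpha_3]+[\alpha_4])\\
-\alpha_{13}\alpha_{24}\,\tau(x+[\alpha_1]+[\alpha_3])\,\tau(x+[\alpha_2]+[\alpha_4])\\
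+\alpha_{14}\alpha_{23}\,\tau(x+[\alpha_1]+[\alpha_4])\,\tau(x+[\alpha_2]+[\alpha_3])=0 .
\end{multline}
Takasaki and Takebe \cite{TT} proved that \eqref{three} is equivalent to \eqref{KP}, and that so is its two-parameter limit, the differential Fay identity. Shigyo \cite{Sh1} gave a direct proof for \eqref{three}. The same paper treats the BKP hierarchy and the mKP hierarchy, for which it credits the result to Noumi and Takebe. Two-parameter identities for other hierarchies are studied in \cite{Ta2,Teo}, and recent uses of these equivalences are found in \cite{PZ,SZ}.

All these results require the identity at every point $x$. At the other extreme, $\tau$ is known to be a solution if infinitely many determinant formulae, of all sizes, hold at the single point $x=0$; see \cite{SS,Sh2,ABDKS}. We know of no earlier result between the two extremes.

A shift of $x$ and a renaming of the parameters turn \eqref{three} into
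\begin{multline}\label{vertex}
\alpha_{12}\beta_{12}\,\tau(x)\,\tau(x+[\beta_1]+[\beta_2]-[\alpha_1]-[\alpha_2])\\
=(\beta_1-\alpha_1)(\beta_2-\alpha_2)\,\tau(x+[\beta_1]-[\alpha_2])\,\tau(x+[\beta_2]-[\alpha_1])\\
-(\beta_1-\alpha_2)(\beta_2-\alpha_1)\,\tau(x+[\beta_1]-[\alpha_1])\,\tau(x+[\beta_2]-[\alpha_2]).
\end{multline}
We prove that it is enough to impose \eqref{vertex} for $x$ in a submanifold $Y$ of codimension at most four. The submanifold is otherwise arbitrary, and we only ask that $\tau$ should not vanish identically on it. For algebraic $Y$ the number four cannot be improved. More generally, the exact bound for the determinant formula of size $m$ is $2m$, which joins the two extremes above (Theorem~\ref{thmKP}).

The gain can be measured as follows. At each point of the space of times, \eqref{three} is a four-parameter family of equations and the differential Fay identity is a two-parameter family. On $Y=\{x_1=x_2=x_3=x_4=0\}$, formula \eqref{vertex} amounts to one equation for each point, with no parameter left (Example~\ref{exPade}). The form \eqref{vertex} matters here. Neither \eqref{three} as written nor the differential Fay identity suffices even on a coordinate hyperplane (Remark~\ref{remBase}).

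The simplest addition formulae of the mKP and the BKP hierarchies contain three parameters, and they never suffice on an algebraic submanifold of codimension four. Whether they suffice in lower codimension is a harder question, because the argument used for \eqref{vertex} needs a fourth parameter. For coordinate subspaces defined by odd times other than $x_1$, we show that the answer is decided by a linear functional equation on a monomial curve. From this we deduce that both formulae, imposed only on
\[
x_3=x_5=x_{49}=0,
\]
are equivalent to their hierarchies (Theorems~\ref{thmmKP} and~\ref{thmBKP}). Thus in all three cases the largest possible codimension equals the number of parameters in the formula.

For the two three-parameter formulae we do not determine all submanifolds of codimension at most three that suffice. It would be interesting to do so, and to find the corresponding bounds for the Toda and the multi-component hierarchies.

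Sections~\ref{secKP}, \ref{secmKP} and \ref{secBKP} deal with the KP, mKP and BKP hierarchies in turn. Appendix~\ref{appA} states the known results on solutions with prescribed initial data that we use. The functional equation is studied in Appendix~\ref{appB}.

\section{KP hierarchy}\label{secKP}

All functions are formal power series, and the parameters $\alpha_i$, $\beta_i$ are indeterminates. We write $\partial_n=\partial/\partial x_n$. The weight of $x_n$ is $n$ and that of a parameter is $1$, while ``degree'' means ordinary total degree. Schur functions $s_\lambda(x)$ are written in the power sums $p_n=nx_n$.

Let $J$ be a set of $c$ indices and let $u=(u_n)_{n\notin J}$. A \emph{submanifold $Y$ of codimension $c$} is given by $x=y(u)$, where
\[
y_n(u)=u_n\quad(n\notin J),\qquad y_j(u)=g_j(u)\quad(j\in J),
\]
and the $g_j$ are formal power series without constant term. By the implicit function theorem, every smooth germ of codimension $c$ at the origin has this form. We call $Y$ \emph{algebraic} if the $g_j$ are algebraic power series in finitely many variables. If all $g_j$ vanish we write $Y=Y_J$.

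An equation \emph{holds on $Y$} if it holds identically in $u$ and in the parameters after the substitution $x=y(u)$. We say that an addition formula \emph{on $Y$ is equivalent to} its hierarchy if every $\tau$ which satisfies it on $Y$, and has $\tau(y(u))\neq0$, solves the hierarchy. The opposite implication is always true.

Put $w_m=\sum_{i=1}^m([\beta_i]-[\alpha_i])$. For $m\ge2$, solutions of \eqref{KP} satisfy Fay's determinant formula \cite{Fay}, \cite[Proposition~2]{Sh1}:
\begin{equation}\label{det}
\prod_{i<j}\alpha_{ij}\beta_{ji}\;\tau(x)^{m-1}\tau(x+w_m)
=\prod_{i,j=1}^m(\beta_i-\alpha_j)\,
\det\left(\frac{\tau(x+[\beta_i]-[\alpha_j])}{\beta_i-\alpha_j}\right)_{1\le i,j\le m}.
\end{equation}
The case $m=2$ is the three term equation \eqref{vertex}.

\begin{theorem}\label{thmKP}
Let $m\ge2$, and let $Y$ be a submanifold of codimension $c$.
\begin{enumerate}
\item[(i)] If $c\le 2m$, then \eqref{det} on $Y$ is equivalent to the KP hierarchy.
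\item[(ii)] If $c>2m$ and $Y$ is algebraic, then there is a polynomial $\tau$ with $\tau(0)=1$ which satisfies \eqref{det} on $Y$ and does not solve the KP hierarchy.
\end{enumerate}
In particular, for algebraic $Y$, the three term equation \eqref{vertex} on $Y$ is equivalent to the KP hierarchy if and only if $c\le4$.
\end{theorem}

For $m=2$ and $c=0$, part (i) is the theorem of \cite{TT,Sh1} on \eqref{three}. We begin with a reduction.

\begin{lemma}\label{lemgen}
It suffices to prove \textup{(i)} for series with $\tau(0)=1$, with coefficients in an arbitrary field containing $\mathbb C$.
\end{lemma}

\begin{proof}
Let $\mathbb K$ be the field of fractions of $\mathbb C[[u]]$. The Taylor expansion of $\tau(y(u)+x)$ in $x$ is a series over $\mathbb K$ with non-zero constant term. It satisfies \eqref{det} on the submanifold $u'\mapsto y(u+u')-y(u)$, which has codimension $c$. As \eqref{det} is homogeneous in $\tau$, we may divide by the constant term. If $\tau(y(u)+x)$ solves \eqref{KP}, then setting $u=0$ shows that $\tau$ does.
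\end{proof}

The propositions below hold over any such field. The first describes all solutions of the restricted system with $\tau(0)=1$, whatever the codimension. It rests on the fact that a limit of \eqref{det} expresses the derivatives of the two-point function through that function itself. For solutions of the hierarchy this is the familiar Riccati equation for affine coordinates on the Sato Grassmannian \cite{Ta1}.

\begin{proposition}\label{prop1}
Let $\tau(0)=1$, and let $\tilde\tau$ be the solution of the KP hierarchy with $\tilde\tau([\beta]-[\alpha])=\tau([\beta]-[\alpha])$ \textup{(}Appendix~\ref{appA}\textup{)}. Put $f=\tau-\tilde\tau$. Then $\tau$ satisfies \eqref{det} on $Y$ if and only if
\begin{equation}\label{vanish}
f(y(u)+w_m)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Every argument of $\tau$ in \eqref{det} is obtained from $x+w_m$ by equating parameters in pairs. So under \eqref{vanish} the formula on $Y$ is the same for $\tau$ as for $\tilde\tau$, and it holds.

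Conversely, let $\tau$ satisfy \eqref{det} on $Y$, and put $f_r=f(y(u)+w_r)$. By the order of a series we mean the least degree in $u$ of its monomials. Let $d$ be the order of $f_1$. Since $f_1$ vanishes at $u=0$, we have $d\ge1$. Setting $\beta_1=\alpha_1$ shows that $f(y(u))$ has order at least $d$.

Subtract \eqref{det} for $\tilde\tau$ from \eqref{det} for $\tau$. This expresses
\[
\prod_{i<j}\alpha_{ij}\beta_{ji}\;\tau(y(u))^{m-1}f_m
\]
as a linear combination of $f(y(u))$ and the $f(y(u)+[\beta_i]-[\alpha_j])$, with power series as coefficients. The factor in front of $f_m$ has order zero. Hence $f_m$ has order at least $d$.

Now differentiate $f_m$ with respect to $\beta_2$, and set $\beta_i=\alpha_i$ for all $i\ge2$. The result is
\[
\sum_{n\ge1}\alpha_2^{\,n-1}\,(\partial_nf)(y(u)+w_1).
\]
Therefore each $(\partial_nf)(y(u)+w_1)$ has order at least $d$. By the chain rule so does each $\partial f_1/\partial u_n$. If $d$ were finite, one of these derivatives would have order $d-1$. Hence $d=\infty$, and $f_m=0$.
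\end{proof}

\begin{proposition}\label{prop2}
If $c\le2m$, then \eqref{vanish} implies $f=0$.
\end{proposition}

\begin{proof}
Put $\varphi_n=(\partial_nf)(y(u)+w_m)$. We differentiate \eqref{vanish} with respect to $u_n$, and with respect to any one parameter $\lambda$:
\[
\varphi_n+\sum_{j\in J}\frac{\partial g_j}{\partial u_n}\varphi_j=0\quad(n\notin J),
\qquad \sum_{n\ge1}\lambda^{n-1}\varphi_n=0 .
\]
Eliminating the $\varphi_n$ with $n\notin J$ gives
\[
\sum_{j\in J}\chi_j(\lambda)\varphi_j=0,\qquad
\chi_j(\lambda)=\lambda^{j-1}-\sum_{n\notin J}\lambda^{n-1}\frac{\partial g_j}{\partial u_n}.
\]
Let $J=\{j_1,\dots,j_c\}$, and choose $c$ distinct parameters $\lambda_1,\dots,\lambda_c$ among the $2m$ available. The coefficient of $\prod_i\lambda_i^{j_i-1}$ in $\det(\chi_{j_k}(\lambda_i))_{i,k}$ is $1$. So this determinant is not zero, and all $\varphi_n$ vanish.

Thus the set of series satisfying \eqref{vanish} is closed under every $\partial_n$. Each series in it vanishes at the origin. All Taylor coefficients of $f$ are therefore zero.
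\end{proof}

\begin{proposition}\label{prop3}
Let $Y$ be algebraic of codimension $c$. Let $w$ be a vector whose components are polynomials in $r<c$ parameters. Then $f(y(u)+w)=0$ for some non-zero polynomial $f$.
\end{proposition}

\begin{proof}
Take $M$ larger than the elements of $J$ and than the indices of all variables occurring in the $g_j$. The first $M$ components of $y(u)+w$ are algebraic over a field generated by $M-c+r<M$ elements. Hence they are algebraically dependent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmKP}]
Part (i) follows from Lemma~\ref{lemgen} and Propositions~\ref{prop1} and~\ref{prop2}. For (ii), take $f$ from Proposition~\ref{prop3} with $w=w_m$, and put $\tau=1+f$. Then $f([\beta]-[\alpha])=0$, so $\tilde\tau=1$. By Proposition~\ref{prop1}, $\tau$ satisfies \eqref{det} on $Y$. Since $\tau\ne\tilde\tau$, it is not a solution of the KP hierarchy.
\end{proof}

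\begin{example}\label{exPade}
Let $Y=\{x_1=x_2=x_3=x_4=0\}$. For a point $t$ with $s_{(2,2)}(t)\ne0$, the series $e^{\xi(t,z)}$ has a unique Pad\'e approximant
\[
\frac{(1-\alpha_1z)(1-\alpha_2z)}{(1-\beta_1z)(1-\beta_2z)}=e^{\xi(t,z)}+O(z^5),
\]
because $s_{(2,2)}(t)$ is, up to sign, the determinant of the linear system for its denominator. The displayed condition says exactly that $x=t-w_2$ lies in $Y$.

Permuting the $\alpha_i$ or the $\beta_i$ changes \eqref{vertex} only by a sign. So \eqref{vertex} on $Y$ consists of one equation for each general $t$. It expresses $\tau(t)$ through five other values of $\tau$, at points determined by $t$ alone. (For a formal series the equation is read weight by weight.) By Theorem~\ref{thmKP}, this equation is equivalent to the KP hierarchy.
\end{example}

\begin{example}
Write $e^{\xi(x,z)}=\sum h_nz^n$. The function $s_{(3,3,3)}=\det(h_{3-i+j})_{1\le i,j\le3}$ depends only on $x_1,\dots,x_5$. It vanishes at $w_2$, where $h_1,h_2,\dots$ satisfy a linear recurrence of order two. Hence $\tau=1+s_{(3,3,3)}$ satisfies \eqref{vertex} on $x_1=\dots=x_5=0$ without solving the KP hierarchy.

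In the same way $s_{(2,2)}$ vanishes at $x+[\beta]-[\alpha]$ when $x_1=\dots=x_4=0$. Every multiple of $s_{(2,2)}$ therefore satisfies \eqref{vertex} there, so the condition $\tau(y(u))\ne0$ cannot be dropped.
\end{example}

\begin{remark}\label{remBase}
The choice of base point is essential. Fix $k\ge1$ and put
\[
\tau=\exp\tfrac16\bigl(p_k^3-3p_kp_{2k}+2p_{3k}\bigr).
\]
Then
\[
\tau(x)\,\tau(x+[\alpha]+[\beta])=e^{p_k\alpha^k\beta^k}\tau(x+[\alpha])\,\tau(x+[\beta]).
\]
So \eqref{three} holds on the hyperplane $x_k=0$, and so does its limit, the differential Fay identity. But $\tau$ is not a solution. Indeed, after division by $\tau(x)^{-2}\prod_i\tau(x+[\alpha_i])$, the coefficient of $\alpha_1\alpha_3^{2k+1}\alpha_4^{2k}$ on the left of \eqref{three} is $p_k^2/2$.
\end{remark}

\section{mKP hierarchy}\label{secmKP}

The mKP hierarchy \cite{JM} for a sequence $\tau_l(x)$, $l\in\mathbb Z$, is
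\[
\oint e^{\xi(x'-x,\lambda)}\lambda^{l-l'}\tau_l(x'-[\lambda^{-1}])\,\tau_{l'}(x+[\lambda^{-1}])\,\frac{d\lambda}{2\pi i}=0,\qquad l\ge l'.
\]
Taking $l=l'$ shows that each $\tau_l$ solves the KP hierarchy. We shift the three term equation of \cite[Section~3]{Sh1} so that it contains $\tau_l(x)$:
\begin{multline}\label{m3}
\beta_{12}\,\tau_l(x)\,\tau_{l+1}(x+[\beta_1]+[\beta_2]-[\alpha])
=(\beta_1-\alpha)\,\tau_l(x+[\beta_2]-[\alpha])\,\tau_{l+1}(x+[\beta_1])\\
-(\beta_2-\alpha)\,\tau_l(x+[\beta_1]-[\alpha])\,\tau_{l+1}(x+[\beta_2]),\qquad l\in\mathbb Z .
\end{multline}
In the definition of equivalence on $Y$ we now require $\tau_l(y(u))\neq0$ for every $l$.

Let $J$ be a finite set of odd integers greater than $1$. We call $J$ \emph{rigid} if every polynomial $G$ in the variables $x_j$, $j\in J$, with
\begin{equation}\label{frechet}
\frac{\partial^3}{\partial z_1\partial z_2\partial z_3}\,G([z_1]+[z_2]+[z_3])=0
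\end{equation}
has degree at most two. Equation \eqref{frechet} is Fr\'echet's classical equation for quadratic functions, with the increments restricted to a curve. It is linear, so rigidity is unaffected by extension of the field.

\begin{theorem}\label{thmmKP}
\begin{enumerate}
\item[(i)] Let $J$ be a finite set of odd integers greater than $1$. Then \eqref{m3} on $Y_J$ is equivalent to the mKP hierarchy if and only if $J$ is rigid. This is the case for $J=\{3,5,k\}$ whenever $k>1$ and $k\equiv1\pmod{48}$.
\item[(ii)] If $Y$ is algebraic of codimension at least four, then \eqref{m3} on $Y$ is not equivalent to the mKP hierarchy.
\end{enumerate}
\end{theorem}

We first study the linearization of \eqref{m3} at $\tau_l=1$:
\begin{multline}\label{mlin}
\beta_{12}\{H_l(x)+H_{l+1}(x+[\beta_1]+[\beta_2]-[\alpha])\}\\
=(\beta_1-\alpha)\{H_l(x+[\beta_2]-[\alpha])+H_{l+1}(x+[\beta_1])\}\\
-(\beta_2-\alpha)\{H_l(x+[\beta_1]-[\alpha])+H_{l+1}(x+[\beta_2])\}.
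\end{multline}
Let $\mathcal S_0$ be the space of all sequences of constants. For $n\ge1$, let $\mathcal S_n$ be the space of sequences
\begin{equation}\label{Sn}
H_l=\sum_{r=0}^{n-1}(-1)^r a_{l-r}\,s_{(n-r,1^r)}(x),
\end{equation}
where the constants $a_l$ are arbitrary. By Appendix~\ref{appA}, these sequences satisfy \eqref{mlin} for all $x$.

The operator $\partial_1$ acts on a Schur function by removing a box in all possible ways. For $n\ge2$ it therefore sends \eqref{Sn} to the element of $\mathcal S_{n-1}$ with constants $a_l-a_{l-1}$. Thus $\partial_1\colon\mathcal S_n\to\mathcal S_{n-1}$ is onto. Its kernel is spanned by the sequence $H_l=\sum_r(-1)^rs_{(n-r,1^r)}=nx_n$.

\begin{proposition}\label{prop4}
Let $J$ be rigid. If a sequence $H=(H_l)$ of homogeneous polynomials of weight $n$ satisfies \eqref{mlin} on $Y_J$, then $H\in\mathcal S_n$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n\le1$ every such sequence lies in $\mathcal S_n$, so let $n\ge2$. For $j\notin J$ the derivation $\partial_j$ is tangent to $Y_J$. Hence $\partial_jH$ satisfies \eqref{mlin} on $Y_J$ and lies in $\mathcal S_{n-j}$ (it is zero for $j>n$). Since $1\notin J$, we can subtract an element of $\mathcal S_n$ and assume that $\partial_1H=0$.

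For $j\notin J$, the sequence $\partial_jH$ is then killed by $\partial_1$, so each $\partial_jH_l$ has degree at most one. Consequently the sum $G_l$ of the monomials of $H_l$ of degree at least three depends only on the $x_j$ with $j\in J$.

Now we use \eqref{mlin} at $x=0$. Put
\[
b_l(\beta)=H_l([\beta]),\quad \bar b_l(\alpha)=H_l(-[\alpha]),\quad
B_l=H_l([\beta]-[\alpha])-b_l(\beta)-\bar b_l(\alpha).
\]
The specialization $\beta_1=\beta$, $\beta_2=0$ gives
\[
\beta B_{l+1}-\alpha B_l+\alpha\,(b_{l+1}-b_l)+\beta\,(\bar b_{l+1}-\bar b_l)=0 .
\]
As $H_l$ does not involve $x_1$, the polynomial $B_l$ is divisible by $\alpha^2\beta^2$. The terms linear in $\alpha$, and those linear in $\beta$, show that $b_l=b$ and $\bar b_l=\bar b$ are independent of $l$. What remains is $\alpha B_l=\beta B_{l+1}$. Then $B_l$ is divisible by every power of $\beta$, so $B_l=0$. Substituting this into \eqref{mlin} at $x=0$, we find
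\begin{equation}\label{additive}
H_l([\beta_1]+[\beta_2]-[\alpha])=b(\beta_1)+b(\beta_2)+\bar b(\alpha)\qquad\text{for all } l .
\end{equation}

Apply $\partial^3/\partial\beta_1\partial\beta_2\partial\alpha$ to \eqref{additive}. This kills the right hand side, and also the terms of $H_l$ of degree at most two. The odd components of $-[\alpha]$ and $[-\alpha]$ agree, so $G_l$ satisfies \eqref{frechet}. By rigidity, $G_l=0$.

The second derivatives of $H_l$ are now constants. Applying $\partial^2/\partial\beta_1\partial\beta_2$ to \eqref{additive} gives $\sum_{i,j}\beta_1^{i-1}\beta_2^{j-1}\partial_i\partial_jH_l=0$. Hence $H_l=c_lx_n$. The constant $c_l$ is independent of $l$, because $b_l$ is. So $H\in\mathcal S_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmKP}]
(i) Let $J$ be rigid, and let $(\tau_l)$ satisfy \eqref{m3} on $Y_J$. Both \eqref{m3} and the hierarchy are preserved when each $\tau_l$ is multiplied by its own constant. Arguing as in Lemma~\ref{lemgen}, we may therefore assume $\tau_l(0)=1$ for all $l$. By Appendix~\ref{appA} there is a solution $(\tilde\tau_l)$ of the mKP hierarchy with $\tilde\tau_l([\beta])=\tau_l([\beta])$ for all $l$.

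Suppose that the two sequences differ. Let $n\ge1$ be the least weight occurring in any $\tau_l-\tilde\tau_l$, and let $H_l$ be the part of weight $n$ of this difference. Subtract \eqref{m3} for $\tilde\tau$ from \eqref{m3} for $\tau$, and take the terms of weight $n+1$. Restriction to $Y_J$ preserves weights, so we obtain \eqref{mlin} on $Y_J$. By Proposition~\ref{prop4}, $H$ has the form \eqref{Sn}. But then $a_l\beta^n=H_l([\beta])=0$, so $H=0$. This is a contradiction.

If $J$ is not rigid, take the polynomial $F$ of Lemma~\ref{lemnon} and put $\tau_l=e^F$. For $x\in Y_J$, the values of $\tau_l$ occurring in \eqref{m3} are those of the exponential of an affine function of the shift. The two shifts in each term have the same sum, so \eqref{m3} holds on $Y_J$. On the other hand $\tau_l([\beta]-[\alpha])=1$ while $\tau_l\ne1$. Hence $\tau_l$ does not solve the KP hierarchy.

The rigidity of $\{3,5,k\}$ is Lemma~\ref{lemrigid}.

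(ii) Take $f$ from Proposition~\ref{prop3} with $w=[\beta_1]+[\beta_2]-[\alpha]$, and put $\tau_l=1+f$. On $Y$ all values of $\tau_l$ in \eqref{m3} equal $1$, so \eqref{m3} holds. Again $\tau_l([\beta]-[\alpha])=1$ and $\tau_l\ne1$.
\end{proof}

\section{BKP hierarchy}\label{secBKP}

In this section $x=(x_1,x_3,x_5,\dots)$, and submanifolds are taken in the space of these variables. We write $\langle\alpha\rangle=2(\alpha,\alpha^3/3,\alpha^5/5,\dots)$ and $\tilde\xi(x,\lambda)=\sum_{n\ \mathrm{odd}}x_n\lambda^n$. The BKP hierarchy \cite{JM} is
\[
\oint e^{\tilde\xi(x-x',\lambda)}\tau(x-\langle\lambda^{-1}\rangle)\,\tau(x'+\langle\lambda^{-1}\rangle)\,\frac{d\lambda}{2\pi i\lambda}=\tau(x)\tau(x').
\]
Put $E_{ij}=(\alpha_i-\alpha_j)/(\alpha_i+\alpha_j)$ and $\tau_{[ij\dots]}=\tau(x+\langle\alpha_i\rangle+\langle\alpha_j\rangle+\cdots)$. The first two addition formulae \cite{Mi}, \cite[Section~4]{Sh1} have four terms each:
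\begin{align}
E_{12}E_{13}E_{23}\,\tau\,\tau_{[123]}&=E_{23}\tau_{[1]}\tau_{[23]}-E_{13}\tau_{[2]}\tau_{[13]}+E_{12}\tau_{[3]}\tau_{[12]},\label{b3}\\
\prod_{i<j\le4}E_{ij}\;\tau\,\tau_{[1234]}&=E_{12}E_{34}\tau_{[12]}\tau_{[34]}-E_{13}E_{24}\tau_{[13]}\tau_{[24]}+E_{14}E_{23}\tau_{[14]}\tau_{[23]}.\label{b4}
\end{align}
They are understood with denominators cleared. It is shown in \cite{Sh1} that \eqref{b3}, for all $x$, is equivalent to the hierarchy.

\begin{theorem}\label{thmBKP}
\begin{enumerate}
\item[(i)] Let $J$ be a finite set of odd integers greater than $1$. Then \eqref{b3} on $Y_J$ is equivalent to the BKP hierarchy if and only if $J$ is rigid. This is the case for $J=\{3,5,k\}$ whenever $k>1$ and $k\equiv1\pmod{48}$.
\item[(ii)] Formula \eqref{b4} on any submanifold of codimension at most four is equivalent to the BKP hierarchy.
\item[(iii)] Let $Y$ be algebraic of codimension $c$. Then \eqref{b3} on $Y$ is not equivalent to the BKP hierarchy if $c\ge4$, and \eqref{b4} on $Y$ is not if $c\ge5$.
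\end{enumerate}
\end{theorem}

The linearization of \eqref{b3} at $\tau=1$ is
\begin{multline}\label{blin}
E_{12}E_{13}E_{23}(H+H_{[123]})\\
=E_{23}(H_{[1]}+H_{[23]})-E_{13}(H_{[2]}+H_{[13]})+E_{12}(H_{[3]}+H_{[12]}).
\end{multline}
Write $e^{\tilde\xi(x,z)}=\sum q_iz^i$, and let $\mathcal T_n$ be the span of the products $q_iq_j$ with $i+j=n$. By Appendix~\ref{appA}, its elements satisfy \eqref{blin} for all $x$. We need three further facts.

\begin{enumerate}
\item[(a)] The map $\partial_1\colon\mathcal T_n\to\mathcal T_{n-1}$ is onto. This follows by induction on $j$ from $\partial_1(q_iq_j)=q_{i-1}q_j+q_iq_{j-1}$, where $q_{-1}=0$.
\item[(b)] For odd $n$ we have $nx_n=\sum_{i+j=n}(-1)^j\,i\,q_iq_j\in\mathcal T_n$.
\item[(c)] Suppose that $\partial_1H=0$ and that \eqref{blin} holds at a point $x$. Differentiating it with respect to $\alpha_3$ at $\alpha_3=0$ gives
\begin{equation}\label{second}
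H+H_{[12]}=H_{[1]}+H_{[2]}
\end{equation}
at that point. If \eqref{second} holds for all $x$, all second derivatives of $H$ vanish. So an element of $\mathcal T_n$ killed by $\partial_1$ has degree at most one.
\end{enumerate}

\begin{proposition}\label{prop5}
Let $J$ be rigid. If a homogeneous polynomial $H$ of weight $n$ satisfies \eqref{blin} on $Y_J$, then $H\in\mathcal T_n$.
\end{proposition}

\begin{proof}
The case $n=0$ is clear, and we argue by induction. For $j\notin J$ we have $\partial_jH\in\mathcal T_{n-j}$. By (a) we may assume $\partial_1H=0$. By (c), each $\partial_jH$ with $j\notin J$ then has degree at most one. So the part $G$ of $H$ of degree at least three depends only on the $x_j$ with $j\in J$.

At $x=0$ we have $H(0)=0$, and \eqref{second} gives $H_{[ij]}=H_{[i]}+H_{[j]}$. Insert this into \eqref{blin} and use the identity $E_{12}E_{13}E_{23}=E_{23}-E_{13}+E_{12}$. We obtain
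\[
H(\langle\alpha_1\rangle+\langle\alpha_2\rangle+\langle\alpha_3\rangle)=H(\langle\alpha_1\rangle)+H(\langle\alpha_2\rangle)+H(\langle\alpha_3\rangle).
\]
Differentiation in all three parameters shows that $G(2x)$ satisfies \eqref{frechet}, so $G=0$. Differentiation in two of them then shows that $H$ is linear. By (b), $H\in\mathcal T_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmBKP}]
In proving the equivalences we may assume $\tau(0)=1$, as in Lemma~\ref{lemgen}. Let $\tilde\tau$ be the solution of the BKP hierarchy which agrees with $\tau$ at $\langle\alpha_1\rangle+\langle\alpha_2\rangle$ (Appendix~\ref{appA}), and put $f=\tau-\tilde\tau$.

(i) Let $J$ be rigid, and suppose $f\neq0$. Its part $H$ of lowest weight $n$ satisfies \eqref{blin} on $Y_J$, so $H\in\mathcal T_n$ by Proposition~\ref{prop5}. Moreover $H(\langle\alpha_1\rangle+\langle\alpha_2\rangle)=0$. By Appendix~\ref{appA} this forces $H=0$, a contradiction.

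If $J$ is not rigid, put $\tau=e^{F(x/2)}$ with $F$ from Lemma~\ref{lemnon}. As in the proof of Theorem~\ref{thmmKP}, it satisfies \eqref{b3} on $Y_J$. It is not a solution, since $\tau(\langle\alpha_1\rangle+\langle\alpha_2\rangle)=1$ and $\tau\ne1$.

(ii) Let $d\ge1$ be the order in $u$ of $f_{[12]}$, taken at $x=y(u)$. Subtracting \eqref{b4} for $\tilde\tau$ from \eqref{b4} for $\tau$ shows that $f_{[1234]}$ has order at least $d$. Its derivative with respect to $\alpha_4$, at $\alpha_4=-\alpha_3$, is
\[
2\sum_{n\ \mathrm{odd}}\alpha_3^{\,n-1}(\partial_nf)_{[12]}.
\]
As in Proposition~\ref{prop1}, it follows that $d=\infty$ and $f_{[1234]}=0$ on $Y$. The proof of Proposition~\ref{prop2}, with odd indices and the four parameters $\alpha_i$, then gives $f=0$.

(iii) Apply Proposition~\ref{prop3} with $w=\sum_{i=1}^r\langle\alpha_i\rangle$, where $r=3$ or $r=4$, and add $1$ to the resulting polynomial. This gives a series $\tau\neq1$ whose values in the formula on $Y$ all equal $1$. In particular $\tau(\langle\alpha_1\rangle+\langle\alpha_2\rangle)=1$, so $\tau$ is not a solution.
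\end{proof}

\appendix

\section{Solutions with prescribed initial data}\label{appA}

The following results are known. They amount to polynomial identities, so they hold over any field containing $\mathbb C$. For Schur functions and Schur's $Q$-functions we refer to \cite{Mac}.

\medskip\noindent\emph{KP hierarchy.}
A series $\sum_\lambda c_\lambda s_\lambda(x)$ with $c_\emptyset=1$ is a solution if and only if, in Frobenius notation,
\[
c_{(i_1,\dots,i_r|j_1,\dots,j_r)}=\det\bigl(c_{(i_a|j_b)}\bigr)_{1\le a,b\le r};
\]
see \cite{SS}, \cite[Theorem~2]{Sh2}. One has $s_{(i|j)}([\beta]-[\alpha])=(\beta-\alpha)\beta^i(-\alpha)^j$, and the other non-constant Schur functions vanish at this point. Hence for every series $\tau$ with $\tau(0)=1$ there is exactly one solution $\tilde\tau$ with $\tilde\tau([\beta]-[\alpha])=\tau([\beta]-[\alpha])$.

\medskip\noindent\emph{mKP hierarchy.}
Let $(\gamma_{ij})_{i,j\in\mathbb Z}$ be a matrix with $\gamma_{ii}=1$ and $\gamma_{ij}=0$ for $i<j$. The Pl\"ucker coordinates of the flag spanned by its columns give a solution \cite{JM,KL}:
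\[
\tau_l(x)=\sum_\lambda\det\bigl(\gamma_{l+\lambda_i-i,\;l-j}\bigr)_{1\le i,j\le\ell(\lambda)}\,s_\lambda(x).
\]
Here $\tau_l([\beta])=\sum_{n\ge0}\gamma_{l+n-1,l-1}\beta^n$. These series can therefore be prescribed freely, subject to $\tau_l(0)=1$.

If the only non-zero entries below the diagonal are $\gamma_{l+n-1,l-1}=a_l$ for one fixed $n$, then $\tau_l=1+H_l+(\text{terms of higher weight})$, with $H_l$ as in \eqref{Sn}. Taking the terms of weight $n+1$ in \eqref{m3} shows that $(H_l)$ satisfies \eqref{mlin}.

\medskip\noindent\emph{BKP hierarchy.}
Every series in the odd times is a sum $\sum_\mu c_\mu Q_\mu(x/2)$ over strict partitions, where $Q_{(i)}(x/2)=q_i$. If $c_\emptyset=1$, it is a solution if and only if $c_\mu=\operatorname{Pf}(c_{(\mu_a,\mu_b)})$ for all $\mu$, a zero part being added when the length is odd. This is the statement recalled in \cite[Theorem~2]{Sh3}.

At $x=\langle\alpha_1\rangle+\langle\alpha_2\rangle$, the $Q_\mu(x/2)$ with $\ell(\mu)\le2$ are linearly independent and the others vanish. So for every $\tau$ with $\tau(0)=1$, exactly one solution agrees with $\tau$ at this point.

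The $Q_\mu(x/2)$ with $|\mu|=n$ and $\ell(\mu)\le2$ form a basis of $\mathcal T_n$. Hence an element of $\mathcal T_n$ vanishing at $\langle\alpha_1\rangle+\langle\alpha_2\rangle$ is zero. Also, for $n\ge1$, each $H\in\mathcal T_n$ extends to a solution $1+H+(\text{terms of higher weight})$, so $H$ satisfies \eqref{blin}.

\section{Rigid sets}\label{appB}

\begin{lemma}\label{lemrigid}
If $k>1$ and $k\equiv1\pmod{48}$, then $\{3,5,k\}$ is rigid.
\end{lemma}

\begin{proof}
For $z=(z_1,z_2,z_3)$ put
\[
\Phi(z)=\sum_{i=1}^3\Bigl(\frac{z_i^3}{3},\frac{z_i^5}{5},\frac{z_i^k}{k}\Bigr),\qquad
\Pi_z(A,B,C)=\prod_{i=1}^3\bigl(z_i^3A+z_i^5B+z_i^kC\bigr).
\]
Multiplied by $z_1z_2z_3$, equation \eqref{frechet} becomes
\begin{equation}\label{apolar}
\bigl(\Pi_z(\partial_3,\partial_5,\partial_k)G\bigr)(\Phi(z))=0 .
\end{equation}
We shall find a point $P\in\mathbb C^3$ and several preimages $z$ of it with two properties: $\Phi$ is locally invertible at each of them, and the forms $\Pi_z$ span the space of all cubic forms. By continuity, the same then holds for the nearby preimages of every point near $P$. So \eqref{apolar} forces all third derivatives of $G$ to vanish near $P$, and $G$ has degree at most two.

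Let $z_1,z_2,z_3$ be the roots of $15z^3-15z^2+6z-1$. Their elementary symmetric functions are $1$, $2/5$, $1/15$. By Newton's formulae their first five power sums are
\[
1,\qquad \tfrac15,\qquad 0,\qquad -\tfrac1{75},\qquad 0 .
\]
Since the third and fifth vanish, $\Phi(\zeta z)=\Phi(z)=:P$ for every $\zeta$ with $\zeta^k=1$.

Modulo $7$ the cubic factors as $(z-3)(z^2+2z+5)$, and the quadratic factor is irreducible. So, modulo a prime above $7$, the $z_i$ are distinct non-zero elements of $\mathbb F_{49}$. In particular $z_i^k\equiv z_i$. Put $v_i=z_i^2$. Then
\[
\Pi_z\equiv z_1z_2z_3\prod_{i=1}^3(v_iA+v_i^2B+C).
\]
The elementary symmetric functions of the $v_i$ are $1/5$, $2/75$, $1/225$. The last product therefore equals
\begin{multline*}
C^3+\tfrac15AC^2-\tfrac1{75}BC^2+\tfrac2{75}A^2C-\tfrac1{125}ABC-\tfrac2{1875}B^2C\\
+\tfrac1{225}\Bigl(A^3+\tfrac15A^2B+\tfrac2{75}AB^2+\tfrac1{225}B^3\Bigr).
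\end{multline*}
All ten coefficients are units at $7$. Hence all ten coefficients of $\Pi_z$ are non-zero.

Similarly,
\[
\det\bigl(z_i^3,z_i^5,z_i^k\bigr)_{i=1,2,3}\equiv\pm z_1z_2z_3\prod_{i<j}(z_i-z_j)(z_i+z_j).
\]
The right hand side is not zero modulo the prime, because $\prod_{i<j}(z_i+z_j)=2/5-1/15=1/3$. So $\Phi$ is locally invertible at $z$, and by homogeneity at every $\zeta z$.

Finally, $\Pi_{\zeta z}(A,B,C)=\Pi_z(\zeta^3A,\zeta^5B,C)$. The coefficient of $A^aB^bC^{3-a-b}$ is thus multiplied by $\zeta^{3a+5b}$. The ten exponents are
\[
0,\ 3,\ 5,\ 6,\ 8,\ 9,\ 10,\ 11,\ 13,\ 15,
\]
and they are distinct modulo $k$. Averaging over $\zeta$ against each character shows that the span of the $\Pi_{\zeta z}$ contains every cubic monomial.
\end{proof}

\begin{lemma}\label{lemnon}
If $J$ is not rigid, there is a non-zero polynomial $F$ in the odd times with the following properties. First, $F(\pm[z_1]\pm[z_2]\pm[z_3])=0$. Second, for $y\in Y_J$ the difference $F(y+w)-F(w)$ is an affine function of $w$.
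\end{lemma}

\begin{proof}
Let $G$ be a solution of \eqref{frechet} of degree at least three, with $G(0)=0$. Put $h(z)=G([z])$ and $b(z,z')=G([z]+[z'])-h(z)-h(z')$. Then \eqref{frechet} says that
\[
G([z_1]+[z_2]+[z_3])=\sum_i h(z_i)+\sum_{i<j}b(z_i,z_j).
\]
Only odd times occur, so $[-z]$ may be replaced by $-[z]$. Setting $z_3=-z_2$ gives $b(z_1,z_2)+b(z_1,-z_2)=0$. Thus $b=\sum b_{ij}z^iz'^j$ is symmetric and odd in each variable.

Subtract from $G$ the quadratic form $\frac12\sum ij\,b_{ij}x_ix_j$, which involves only odd times. The new function still satisfies \eqref{frechet}, and its $b$ is zero. Its $h$ is then odd, as one sees by taking $z'=-z$. So we can make $h$ zero as well by subtracting a linear form in the odd times.

The resulting polynomial $F$ has the first property. It differs from $G$ by terms of degree at most two, so $F\ne0$. Since $G(y+w)=G(w)$ for $y\in Y_J$, it also has the second property.
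\end{proof}

\end{document}
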